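# Quantum Hyperbolic State Sums. The Volume Conjecture for Tight Triangulations and Their Dehn Fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a cusped hyperbolic 3-manifold with an ideal triangulation and a solution of its edge equations. Cyclic quantum dilogarithms attach to these data a state sum at each root of unity $e^{2\pi i/N}$, $N$ odd. We prove that it grows like $\exp(N\operatorname{Vol}(M)/2\pi)$, for every solution and all admissible weights, when the triangulation satisfies an explicit volume inequality. The inequality holds for all manifolds tessellated by regular ideal tetrahedra and octahedra, and for the complements of the knots $5_2$ and $6_1$. We also establish a surgery formula. It gives the same growth rate for long Dehn fillings, where the inequality fails, and in particular for an infinite family of knots in $S^3$.

## 1 Introduction

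Let $M$ be an oriented cusped hyperbolic 3-manifold, $\mathcal T$ an ideal triangulation of $M$ with $n$ tetrahedra, and $z$ a solution of the edge equations of $\mathcal T$. Such a solution determines a $PSL(2,\mathbb C)$-character of $\pi_1(M)$. Let $N$ be odd and $\zeta=e^{2\pi i/N}$. We study the large $N$ behavior of the state sum obtained by placing a cyclic quantum dilogarithm on each tetrahedron.

The question comes from the theory of quantum invariants of manifolds with a character. Baseilhac and Roche [BR] develop the quantum moduli algebras at roots of unity as a framework for this theory. For $\mathfrak{sl}(2)$ they expect it to contain the quantum hyperbolic invariants of Baseilhac–Benedetti [BB]. Much is now known about the algebras [BFR]. The main open problem about the invariants is the analog of Kashaev's volume conjecture [K]: their growth rate should be the volume of $M$, even at characters other than the hyperbolic one. Versions of this problem appear in [BB, BWY, GZ, GY1]. As far as we know, the published proofs concern only a few small manifolds, chiefly the figure-eight knot complement [BBA, BWY].

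We use the Neumann–Zagier form of the state sums, due to Dimofte and Garoufalidis [D, DG]. We denote its modulus by $H_N(\mathcal T,z,\chi_N)$. The *weight* $\chi_N$ prescribes the eigenvalues of the quantized gluing equations, for the edges and for one chosen slope on each cusp. It is *balanced* if the edge eigenvalues are those required for invariance under the 3–2 move. A sequence of weights is *admissible* if the eigenvalues approach, at rate $O(1/N)$, their classical values at the complete structure. Section 2 gives the precise definitions.

Denote by $V_3=1.0149\ldots$ and $V_8=3.6638\ldots$ the volumes of the regular ideal tetrahedron and octahedron. A *marking* of $\mathcal T$ is a set of $n_8\ge0$ edges of valence 4 such that the $4n_8$ tetrahedra around them are distinct. We call the four tetrahedra around a marked edge an *octahedron*. Put $n_3=n-4n_8$ and
$$V_*=\begin{cases}(n-1)V_3&\text{if } n_8=0,\\ (n_3+3)V_3+(n_8-1)V_8&\text{if } n_8>0.\end{cases}$$
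We say that $\mathcal T$ is *tight* if it is geometric and $\operatorname{Vol}(M)>V_*$ for some marking. We write $a_N\asymp b_N$ if $\log(a_N/b_N)$ is bounded for large $N$, and $a_N\approx b_N$ if it is $O(\log N)$.

**Theorem 1.1.** *Let $\mathcal T$ be tight. For every solution $z$ of the edge equations and every admissible sequence of weights,*
$$H_N(\mathcal T,z,\chi_N)\asymp\exp\Big(\frac N{2\pi}\operatorname{Vol}(M)\Big).$$

A tessellation by regular ideal tetrahedra and octahedra becomes a tight triangulation when each octahedron is cut along a diagonal. Also, any ideal triangulation with $\operatorname{Vol}(M)>(n-1)V_3$ is tight. Indeed, the signed volumes of its straightened tetrahedra add up to $\operatorname{Vol}(M)$, so all of them are positive. Hence:

**Corollary 1.2.** *Theorem 1.1 applies to all manifolds tessellated by regular ideal tetrahedra and octahedra. These include all finite covers of the complements of the figure-eight knot, the Whitehead link and the Borromean rings. It also applies to the complements of $5_2$ and $6_1$ and to the magic manifold, which have $(n,\operatorname{Vol})=(3,2.828\ldots)$, $(4,3.163\ldots)$ and $(6,5.333\ldots)$.*

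In Section 5 we go beyond tight triangulations. Call a cusp *standard* if:

- it meets exactly two tetrahedra, each in one vertex;
- these tetrahedra belong to no octahedron;
- the three edges of their faces opposite the cusp are distinct in $\mathcal T$.

Replacing the two tetrahedra by a layered solid torus gives an ideal triangulation $\mathcal T(\gamma)$ of the Dehn filling $M(\gamma)$ [GS].

**Theorem 1.3.** *Let $\mathcal T$ be tight and have a standard cusp. The following holds for all but finitely many slopes $\gamma$ on that cusp. Choose slopes on the cusps of $M(\gamma)$ whose filling is a $\mathbb Z/2$-homology sphere. Let $z$ be a solution of the edge equations of $\mathcal T(\gamma)$ whose holonomy is loxodromic on the core of the solid torus, for instance the hyperbolic one. Then, for every admissible sequence of balanced weights,*
$$\lim_{N\to\infty}\frac{2\pi}N\log H_N(\mathcal T(\gamma),z,\chi_N)=\operatorname{Vol}(M(\gamma)).$$

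For example, the Whitehead sister has volume $V_8>3V_3$, and it has a triangulation by four tetrahedra with a standard cusp. Its fillings include infinitely many twisted torus knot complements [HMPT].

Let us describe the proofs. Poisson summation, used for quantum invariants by Ohtsuki [O], writes the state sum as an infinite sum of integrals. On positively oriented shapes, the real part of each exponent is concave in the arguments of the shapes and convex in their logarithmic moduli. The convexity is familiar from the Teichmüller TQFT [BGP]. Using both properties, the minimax theorem bounds each integral by the volume of an angle structure. The Casson–Rivin theorem then isolates the dominant term, with no numerical estimate.

For a Dehn filling, the largest integral belongs to the unfilled manifold, and we show that it cancels. Our surgery formula is a root of unity counterpart of the formulas of [GaY]. Octahedral manifolds and their fillings play a similar role for the Chen–Yang conjecture [BDKY, MWYY].

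We do not prove the conjecture for all manifolds, since tightness is what lets us discard flat and negatively oriented shapes. The Neumann–Zagier state sums are expected to match those of [BB] and [BWY] up to normalization and the choice of root of unity [GY1, GY2]. We neither prove nor use that comparison.

## 2 The state sums

Here $\mathcal T$ is any ideal triangulation of an oriented manifold with torus cusps. It has $n$ tetrahedra and $n$ edges. We denote by $D$ the Bloch–Wigner dilogarithm. The function $D(e^{i\theta})=-\int_0^\theta\log|1-e^{it}|\,dt$ is odd and $2\pi$-periodic, and it is nonnegative and concave on $[0,\pi]$. Its maximum is $V_3$, and $3D(e^{2\pi i/3})=2V_3$, $4D(i)=V_8$.

### 2.1 Gluing equations and angle structures

The pairs of opposite edges of the $j$-th tetrahedron carry the shapes $z_j$, $z'_j=1/(1-z_j)$ and $z''_j=1-1/z_j$, where $z_j\ne0,1$. Put $J=\mathbb Z^n\times\mathbb Z^n$, and for $v=(a,b)$ set
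$$\langle(a,b),(a',b')\rangle=a\cdot b'-b\cdot a',\qquad z^v=\prod_jz_j^{a_j}(1-z_j)^{b_j}.$$
A monomial $m=\prod z_j^{p_j}(z_j')^{p_j'}(z_j'')^{p''_j}$ equals $(-1)^{|p''|}z^v$, where $v=(p-p'',p''-p')$ and $|p''|=\sum p''_j$.

Each edge $e$ has a gluing monomial $m_e$, and each normal peripheral curve $\gamma$ has a holonomy monomial $m_\gamma$. Denote their vectors by $v_e$ and $v_\gamma$. The edge equations are $m_e=1$.

Choose a slope $\gamma_i$ on each cusp. The vectors $v_e$ and $v_{\gamma_i}$ span an isotropic lattice $\mathcal L_0$ of rank $n$ [NZ]. Put $\mathcal L=J\cap\mathbb Q\mathcal L_0$. We need three consequences of [N, Theorem 4.2]:

- the index of $\mathcal L_0$ in $\mathcal L$ is a power of 2;
- this index is 1 if filling all the $\gamma_i$ gives a $\mathbb Z/2$-homology sphere;
- twice any relation among the $v_e$ is a combination of the relations obtained by summing over the edge ends at one cusp.

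An *angle assignment* gives each tetrahedron angles $\alpha_j,\alpha'_j,\alpha''_j\ge0$ with sum $\pi$. Its *volume* is the sum of the volumes of the ideal tetrahedra with these angles. Its *type* is the homomorphism
$$\lambda:\mathcal L\to\mathbb R,\qquad\lambda(a,b)=a\cdot\alpha-b\cdot\alpha'.$$
The angle sum around $e$ is $\lambda(v_e)+\pi|p''|$. An *angle structure* is an assignment with positive angles and all edge sums equal to $2\pi$.

We use the following facts (Casson, Rivin; see [FG]).

**(A1)** The volume is strictly concave on angle structures. If $\mathcal T$ is geometric, the complete structure is its unique maximum.

**(A2)** Suppose that a positively oriented solution of the edge equations has logarithmic holonomy $2\pi i$ along $\gamma$ and is complete at the other cusps. Then it is the unique maximum among angle structures with angular holonomy $2\pi$ along $\gamma$.

### 2.2 The cyclic quantum dilogarithm

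Put $h=2\pi/N$ and $\zeta^x=e^{ihx}$ for $x\in\mathbb C$. Let $E$ be the space of functions on $(\mathbb Z/N)^n$, with its standard Hermitian norm. For $v=(a,b)\in J$ define the unitary operator
$$W(v)f(k)=\zeta^{a\cdot(k-b/2)}f(k-b).$$
Then $W(v)W(v')=\zeta^{\langle v,v'\rangle/2}W(v+v')$. Fix logarithms of the $z_j$ and $1-z_j$, independent of $N$, and set
$$\nu=\tfrac1{2\pi i}\big(\log(1-z),-\log z\big)\in\mathbb C^{2n},\qquad\widehat W(v)=\zeta^{\langle\nu,v\rangle}W(v).$$
Thus $\widehat W(v)^N=(-1)^{a\cdot b}z^v$.

For one tetrahedron let $X=\widehat W(1,0)$ and $Y=\widehat W(0,1)$. Then $XY=\zeta YX$, $X^N=z$ and $Y^N=1-z$. The equation $(X+Y)\psi=\psi$ reads
$$\psi(k)=\frac{(1-z)^{1/N}}{1-z^{1/N}\zeta^k}\,\psi(k-1).\tag{2.1}$$
Its solution is the cyclic quantum dilogarithm of [FK]. We normalize it, up to a phase, by $\prod_k|\psi(k)|=1$.

**Lemma 2.1.** *We have $\log|\psi(k)|=D(\zeta^k)/h+O(\log N)$, uniformly in $k$. For $k_0=(N-1)/2$ we have $|\psi(k_0)|\asymp1$.*

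*Proof.* For $0\le k<N$ put $u_k=\frac12\log N-\sum_{j=1}^k\log|1-\zeta^j|$. Comparison with an integral gives $u_k=D(\zeta^k)/h+O(\log N)$. Moreover $u_k+u_{N-1-k}=0$, so $u_{k_0}=0$ and $\sum u_k=0$.

Since $z\neq1$, (2.1) gives
$$\log|\psi(k)/\psi(k-1)|=u_k-u_{k-1}+O\big(1/\min(k,N-k)\big)\qquad(0<k<N).$$
Hence $\log|\psi(k)/\psi(k_0)|-u_k=O\big(\log(N/\min(k+1,N-k))\big)$. The mean of this error over $k$ is bounded, and both claims follow. ∎

In particular $\|\psi\|\approx e^{V_3/h}$. The quantum shapes are $Z=X$, $Z'=Y^{-1}$ and $Z''=-X^{-1}Y$. Their $N$-th powers are $z,z',z''$. The relations $ZZ'=\zeta^{-1}Z'Z$ and $(Z+Z'^{-1})\psi=\psi$ remain true after a cyclic permutation of $Z,Z',Z''$. Explicitly,
$$\begin{aligned}Z'^{-1}\psi&=(1-X)\psi,&Z'\psi&=(1-\zeta X)^{-1}\psi,\\ Z''\psi&=(1-X^{-1})\psi,&Z''^{-1}\psi&=-\zeta X(1-\zeta X)^{-1}\psi.\end{aligned}\tag{2.2}$$
So a cyclic relabeling, or another choice of logarithms, changes $\psi$ only by an isometry and a factor of modulus $\approx1$.

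### 2.3 Weights

From now on $\psi=\psi_1\otimes\dots\otimes\psi_n\in E$. We quantize a monomial $m$ by the Weyl-ordered product of quantum shapes, which is
$$\widehat m=(-\zeta^{-1/2})^{|p''|}\,\widehat W(v).$$
For example, $z_jz_j'z_j''$ is quantized by the scalar $-\zeta^{-1/2}$.

The operators $\widehat W(v)$, $v\in\mathcal L$, form a representation of $\mathcal L$ by normal operators. Their traces vanish for $v\notin N\mathcal L$. So $E$ is an orthogonal sum of eigenlines, one for each character $\chi_N$ of $\mathcal L$ such that $\chi_N(v)^N=(-1)^{a\cdot b}z^v$. We call these characters *weights*. As $N$ is odd, a weight is determined by its restriction to $\mathcal L_0$.

**Definition 2.2.** Let $\ell$ be a linear form of norm 1 with $\ell\circ\widehat W(v)=\chi_N(v)\ell$ for all $v\in\mathcal L$. We put
$$H_N(\mathcal T,z,\chi_N)=|\ell(\psi)|.$$
The weight is *balanced* if every $\widehat m_e$ has eigenvalue $\zeta^{-1}$. Let $w$ denote the shapes of the complete structure. A sequence of weights is *admissible* if $\chi_N(v)=w^v(1+O(1/N))$ for each $v\in\mathcal L$.

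Suppose that $\mathcal L=\{(-Qb,b)\}$ for a symmetric integer matrix $Q$. Then, for suitable roots of unity $u_j$,
$$H_N=N^{-n/2}\Big|\sum_{k\in(\mathbb Z/N)^n}\zeta^{k\cdot Qk/2}\prod_ju_j^{k_j}\psi_j(k_j)\Big|.$$
For balanced weights this is the sum of [DG], up to orientation conventions and a factor $\approx1$.

**Remark 2.3.** Admissible sequences always exist, since $|w^v|=1$ on $\mathcal L$ and we may choose the nearest $N$-th roots on a basis.

Balanced weights also exist, with any choice of $N$-th roots for the $\gamma_i$. Indeed, $\widehat m_e^N=(-1)^{\sum(p_jp_j'+p_j'p_j''+p_j''p_j)}$. The exponent counts face corners with both sides on $e$, and these are paired by the gluings, so $\widehat m_e^N=1$. Moreover, at a cusp with $k$ edge ends the product of the corresponding edge operators is $(-\zeta^{-1/2})^{2k}=\zeta^{-k}$.

If filling the $\gamma_i$ gives a $\mathbb Z/2$-homology sphere, then $\mathcal L=\mathcal L_0$. A balanced sequence is then admissible exactly when the eigenvalues of the $\widehat m_{\gamma_i}$ are $1+O(1/N)$, which can always be arranged. In general there are finitely many additional sign conditions.

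### 2.4 The 3–2 move

We need the pentagon identity [FK, D] together with the size of its scalar. Let $e$ be an edge surrounded by three distinct tetrahedra, labeled so that $m_e=z_1z_2z_3$. The 3–2 move gives a triangulation $\mathcal T'$ whose two new tetrahedra have the shapes
$$(A,A',A'')=(z_1''z_2',\,z_2''z_3',\,z_3''z_1'),\qquad(B,B',B'')=(z_2''z_1',\,z_1''z_3',\,z_3''z_2').\tag{2.3}$$
They are nondegenerate, because they are nonzero and $A+1/A'=B+1/B'=1$.

**Lemma 2.4.** *There is an isometry from $\ker(\widehat m_e-\zeta^{-1})$ onto $E(\mathcal T')$ with the following properties. It identifies the quantizations of (2.3) with the new quantum shapes, and it intertwines the remaining edge operators. It maps the orthogonal projection of $\psi$ to $c\,\psi(\mathcal T')$, with $|c|\approx1$.*

*Proof.* We may ignore the other tetrahedra. The six operators commute with $\widehat m_e$, and satisfy the commutation relations of the quantum shapes of two tetrahedra. On the eigenspace, the Weyl-ordered product of each triple is $(-\zeta^{-1/2})^3\zeta=-\zeta^{-1/2}$. The eigenspace has dimension $N^2$, so the Stone–von Neumann theorem gives the isometry.

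Corresponding edge monomials differ by factors $m_e(z_iz_i'z_i'')^{-1}(z_jz_j'z_j'')^{-1}$. These act as the identity on the eigenspace.

By (2.2),
$$(\widehat A+\widehat A'^{-1}-1)\psi=X_1^{-1}(1-\zeta X_2)^{-1}(\zeta X_1X_2X_3-1)\psi,$$
and this vector projects to zero. The same holds for $B$. So the projection of $\psi$ is a multiple of $\psi_A\otimes\psi_B$, a vector of norm $\approx e^{2V_3/h}$.

By Lemma 2.1 the projection has norm $\approx e^{m/h}$, where $m$ is the maximum of $\sum_{j=1}^3D(e^{i\theta_j})$ subject to $\sum\theta_j\in2\pi\mathbb Z$. If some $\theta_j$ lies outside $(0,\pi)$ modulo $2\pi$, the sum is at most $2V_3$. Otherwise concavity shows that its maximum is $3D(e^{2\pi i/3})=2V_3$. Hence $m=2V_3$. ∎

## 3 Poisson summation

We use the variable $t=hk$. For $\xi=(a,b)\in\mathbb R^{2n}$ and a function $f$ on $\mathbb R^n$ put
$$W(\xi)f(t)=e^{ia\cdot(t-hb/2)}f(t-hb).$$
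This extends the previous definition and obeys the same product rule. For holomorphic $f$ we allow $\xi\in\mathbb C^{2n}$.

### 3.1 Interpolation

On the strip $0<\operatorname{Re}t<2\pi$ let $P(t)=-i\operatorname{Li}_2(e^{it})$, so that $P'(t)=-\log(1-e^{it})$. Define
$$G(t)=\frac\pi{2h}\int_{\mathbb R}\frac{P(t+ihx)}{\cosh^2\pi x}\,dx=\frac\pi{2ih^2}\int_{t+i\mathbb R}\frac{P(s)\,ds}{\cos^2(\pi(s-t)/h)}.$$
The first expression gives $G=P/h+O(h)$, locally uniformly. The second, with the residue theorem, gives $G(t+h/2)-G(t-h/2)=P'(t)$.

Put $\Phi(t)=\prod_j\exp G(t_j+h/2)$. Each factor is a version of Faddeev's quantum dilogarithm and is fixed by $W(1,0)+W(0,1)$. Uniformly for bounded $\xi$ and for $t$ in compact sets,
$$W(\xi)\Phi(t)=e^{\sum P(t_j)/h}\prod_j(1-e^{it_j})^{-1/2}\,\big((e^{it})^\xi+O(h)\big),\tag{3.1}$$
where $(e^{it})^\xi=\exp(ia\cdot t+b\cdot\log(1-e^{it}))$.

Since $\widehat W(u)W(\nu)=W(\nu)W(u)$, the function $W(\nu)\Phi$ satisfies (2.1) in each variable. So, for fixed $u\in J$ and $hk$ in a fixed compact subset of $(0,2\pi)^n$,
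$$(\widehat W(u)\psi)(k)=C_N\,\big(W(\nu)W(u)\Phi\big)(hk)\tag{3.2}$$
for large $N$, with $C_N$ independent of $u$. Evaluating at $(k_0,\dots,k_0)$ and using Lemma 2.1 gives $|C_N|\asymp1$.

### 3.2 The summation formula

Suppose that $\chi_N(v)=\chi(v)(1+O(1/N))$ for a unitary character $\chi$ of $\mathcal L$. The eigenvalue of $W(v)$ on $\ell$ is then $\chi(v)\zeta^{\langle\eta,v\rangle}$, for a bounded sequence $\eta=\eta_N\in\mathbb R^{2n}$.

A *lift* of $\chi$ is a homomorphism $\lambda:\mathcal L\to\mathbb R$ with $e^{i\lambda}=\chi$. Let $\mathcal B=\{b\mid(a,b)\in\mathcal L\}$, $F=\mathbb R\mathcal B$ and $r=\dim F$. Because $\mathcal L$ is Lagrangian, the set
$$F_\lambda=\{t\in\mathbb R^n\mid a\cdot t=\lambda(a,0)\text{ for all }(a,0)\in\mathcal L\}$$
is a translate of $F$. For the same reason it carries a real quadratic function $\varphi_\lambda$, unique up to a constant, such that
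$$\partial_b\varphi_\lambda(t)=\lambda(a,b)-a\cdot t\qquad\text{for all }(a,b)\in\mathcal L.\tag{3.3}$$
Put $\mathcal G_\lambda(f)=\int_{F_\lambda}e^{i\varphi_\lambda/h}f$. By (3.3), $\mathcal G_\lambda\circ W(v)=e^{i\lambda(v)}\mathcal G_\lambda$ for all $v\in\mathbb R\mathcal L$.

**Lemma 3.1.** *Write $\ell(f)=\sum_kg(k)f(k)$. For every smooth compactly supported function $f$ on $\mathbb R^n$,*
$$\sum_{k\in\mathbb Z^n}g(k)f(hk)=\sum_\lambda c_\lambda\,\mathcal G_\lambda(W(\eta)f).$$
*The sum is over all lifts of $\chi$. The coefficients $c_\lambda$ all have the same modulus, which is $\asymp N^{r/2}$.*

*Proof.* The operators $W(v)$, $v\in\mathcal L$, preserve each coset of $\mathcal B+N\mathbb Z^n$ and act transitively on it. Their eigenspaces are lines. So $g$ is supported on one coset, where it has constant modulus $\asymp N^{-r/2}$.

Write the left side as $\mathcal G(W(\eta)f)$. Then $\mathcal G$ is an atomic measure and $\mathcal G\circ W(v)=\chi(v)\mathcal G$ for $v\in\mathcal L$. Hence $\mathcal G$ is supported on the union of the $F_\lambda$, and $e^{-i\varphi_\lambda/h}\mathcal G$ is $h\mathcal B$-periodic on $F_\lambda$. The Fourier series of these periodic measures give the expansion, and its coefficients are unique.

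A period cell contains boundedly many atoms, of mass $\asymp N^{-r/2}$, and has volume $\asymp N^{-r}$. So on each $F_\lambda$ that meets the support, the coefficients have root mean square $\asymp N^{r/2}$.

Let $u\in J$. Composition with $W(Nu)$ multiplies $\mathcal G$ by a phase, and it sends $\mathcal G_\lambda$ to a phase times $\mathcal G_{\lambda+2\pi\langle u,\cdot\rangle}$. This action on the lifts is transitive, because $\mathcal L$ is a direct summand of $J$. Hence the moduli $|c_\lambda|$ are all equal. ∎

## 4 Tight triangulations

Let $\mathcal T$ be tight. Label the tetrahedra of each octahedron so that the marked edge carries their shapes $z_j$. We keep the notation of Section 3.2, and we assume that $\chi(v_e)=w^{v_e}$ for every edge $e$.

### 4.1 Localization

Put $\sigma(\theta)=\sum_jD(e^{i\theta_j})$. Let $T\subset\mathbb R^n$ be the set where the four coordinates of each octahedron add up to a multiple of $2\pi$. It contains every $F_\lambda$.

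**Lemma 4.1.** *If $\theta\in T\cap[0,2\pi]^n$ and $\sigma(\theta)>V_*$, then $\theta\in(0,\pi)^n$. If an angle assignment has volume greater than $V_*$ and its type is a lift of $\chi$, then it is an angle structure.*

*Proof.* Consider an octahedron. If one of its coordinates is outside $(0,\pi)$, it contributes at most $3V_3<V_8$ to $\sigma$. Otherwise its coordinates add up to $2\pi$, and it contributes at most $V_8$ by concavity. Any other tetrahedron contributes at most $V_3$, and at most $0$ if its coordinate is outside $(0,\pi)$. Since $V_8<4V_3$, the first claim follows.

A tetrahedron with an angle $\alpha$ has volume at most $D(e^{i\alpha})$, and it has volume $0$ if one of its angles vanishes. The same count therefore shows that all angles in the second claim are positive. The edge sums are then positive multiples of $2\pi$. There are $n$ of them and their total is $2\pi n$, so each is $2\pi$. ∎

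Fix levels $V_*<s_1<s_2<s_3<s<\operatorname{Vol}(M)$. By Lemma 4.1,
$$K=T\cap[0,2\pi]^n\cap\{\sigma\ge s_1\}$$
is a compact subset of $(0,\pi)^n$. Each $K\cap F_\lambda$ is convex, and only finitely many of the affine spaces $F_\lambda$ meet $K$.

Choose smooth functions $\varrho,\varrho_1$ with values in $[0,1]$ and compact support in $(0,\pi)^n$, such that:

- $\varrho=0$ where $\sigma\le s_1$, and $\varrho=1$ near $K\cap\{\sigma\ge s_2\}$;
- $\varrho=1$ near the support of $\varrho_1$, and $\varrho_1=1$ on $K\cap\{\sigma\ge s_3\}$.

Put $I_\lambda(f)=\mathcal G_\lambda(\varrho f)$. By (3.1), $I_\lambda(W(\xi)\Phi)$ is the integral of $\varrho\,e^{S_\lambda/h}$ times a holomorphic amplitude, bounded on compact sets uniformly in $N$, where
$$S_\lambda(t)=\sum_jP(t_j)+i\varphi_\lambda(t).$$
For any $y\in F$, Cauchy's theorem allows us to move this integral to the contour
$$\theta\longmapsto\theta+i\varrho_1(\theta)y,\qquad\theta\in F_\lambda.\tag{4.1}$$

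**Proposition 4.2.** *Put $\xi=\eta+\nu$, so that $\chi_N(v)=\chi(v)\zeta^{\langle\xi,v\rangle}$. There are coefficients $c'_\lambda$, of a common modulus $\asymp N^{r/2}$, with the following property. For each $u\in J$ and each sufficiently large finite set $\Lambda$ of lifts,*
$$\ell(\widehat W(u)\psi)=\sum_{\lambda\in\Lambda}c'_\lambda\,I_\lambda\big(W(\xi)W(u)\Phi\big)+O(e^{s/h}).$$

*Proof.* Write $\eta=(a_\eta,b_\eta)$. On the support of $g$ we have $hk+hb_\eta\in T$. Represent the classes $k$ by points with $hk+hb_\eta\in[0,2\pi)^n$, and insert the factor $\varrho(hk+hb_\eta)$ in the sum. This changes only terms where $\sigma<s_2$. By Lemma 2.1 the error is $O(e^{s/h})$. Now (3.2) and Lemma 3.1 give the formula, with the sum taken over all lifts.

It remains to bound the tail. Fix an affine space $F_{\lambda_1}$ that meets $K$. The lifts with $F_\lambda=F_{\lambda_1}$ have $\varphi_\lambda=\varphi_{\lambda_1}+\omega\cdot t$ up to a constant, where $\omega$ runs over a lattice in $F$. Use (4.1) with $y=\omega/|\omega|$. On this contour
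$$\operatorname{Re}S_\lambda\le\sigma(\theta)+\varrho_1(\theta)(C-|\omega|),$$
with $C$ independent of $\omega$. For large $|\omega|$ this is at most $s_3$ on the support of $\varrho$.

Along the contour, the derivative of $S_\lambda$ in the direction $y$ is $i|\omega|(1+i\partial_y\varrho_1)+O(1)$. Its modulus is at least $|\omega|/2$ for large $|\omega|$, and the higher derivatives are $O(|\omega|)$. Integrating by parts $r+1$ times bounds the integral by $C'|\omega|^{-r-1}e^{s_3/h}$. This is summable over $\omega$. ∎

### 4.2 Estimates by convexity

Let $\theta\in F_\lambda\cap(0,\pi)^n$ and $y\in F$. Put $x_j=e^{i(\theta_j+iy_j)}$, so that $\operatorname{Im}x_j>0$, and put $U(\theta,y)=\operatorname{Re}S_\lambda(\theta+iy)$. Note that $U(\theta,0)=\sigma(\theta)$. By (3.3),
$$\partial_bS_\lambda=i\lambda(a,b)-a\cdot\log x-b\cdot\log(1-x)\qquad\text{for }(a,b)\in\mathcal L.\tag{4.2}$$
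The real part of the complex Hessian of $S_\lambda$ is
$$b\longmapsto-\sum_jb_j^2\,\frac{\operatorname{Im}x_j}{|1-x_j|^2}.$$
Hence $U$ is strictly concave in $\theta$ and strictly convex in $y$.

We have $\operatorname{Re}P(\theta_j+iy_j)=D(x_j)+y_j\arg(1-x_j)$ and $\operatorname{Re}(i\varphi_\lambda(\theta+iy))=-\partial_y\varphi_\lambda(\theta)$. Therefore
$$U=\sum_jD(x_j)+y\cdot\nabla_yU.\tag{4.3}$$
Finally, on the contour (4.1) convexity gives
$$\operatorname{Re}S_\lambda\le(1-\varrho_1(\theta))\,s_3+\varrho_1(\theta)\,U(\theta,y)\qquad\text{for }\theta\in K\cap F_\lambda.\tag{4.4}$$

**Proposition 4.3.** *Let $\lambda$ be a lift of $\chi$ and let $V>s$. The following estimates are uniform for $\xi'$ in a bounded subset of $\mathbb C^{2n}$.*

1. *Suppose that every angle structure of type $\lambda$ has volume less than $V$. Then $I_\lambda(W(\xi')\Phi)=O(e^{V'/h})$ for some $V'<V$.*
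2. *Suppose that $x$ consists of positively oriented shapes of total volume $V$, and that $a\cdot\log x+b\cdot\log(1-x)=i\lambda(a,b)$ on $\mathcal L$. Then*
$$I_\lambda(W(\xi')\Phi)=\tau_N\big(x^{\xi'}+O(h)\big),\qquad|\tau_N|\asymp N^{-r/2}e^{V/h},$$
*where $\tau_N$ does not depend on $\xi'$.*

*Proof.* (1) The angle assignments of type $\lambda$ form a compact set. By Lemma 4.1 and the hypothesis, their volumes are bounded by some $m<V$.

Fix $\theta\in K\cap F_\lambda$. We claim that $\inf_yU(\theta,y)\le m$. We may assume that the infimum is finite. Let $y_\varepsilon$ minimize $U(\theta,y)+\varepsilon|y|^2$. Then $\varepsilon|y_\varepsilon|^2$ is bounded as $\varepsilon\to0$, and so
$$\nabla_yU(\theta,y_\varepsilon)=-2\varepsilon y_\varepsilon\longrightarrow0.$$
By (4.3), $U(\theta,y_\varepsilon)$ is at most the total volume of the corresponding shapes. Along a subsequence, the angles of these shapes converge to an angle assignment. The imaginary part of (4.2) shows that its type is $\lambda$. This proves the claim.

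The set $K\cap F_\lambda$ is compact and convex, so the minimax theorem [S] gives
$$\inf_y\max_\theta U(\theta,y)=\max_\theta\inf_yU(\theta,y)\le m.$$
Choose $y$ with $\max_\theta U(\theta,y)<V$, and apply (4.4).

(2) Write $x=e^{i(\theta^0+iy^0)}$ with $\theta^0\in(0,\pi)^n$. The equations with $b=0$ give $\theta^0\in F_\lambda$ and $y^0\in F$. By (4.2) this is a critical point of $S_\lambda$, and by (4.3) we have $U(\theta^0,y^0)=V$.

Convexity in $y$ gives $\sigma(\theta^0)\ge V$, so $\varrho_1=1$ near $\theta^0$ in $F_\lambda$. Take $y=y^0$ in (4.1). By strict concavity in $\theta$ and (4.4), $\operatorname{Re}S_\lambda$ has a unique maximum on this contour, at $\theta^0$, and the maximum is nondegenerate. The saddle point method and (3.1) give the result. ∎

### 4.3 Proof of Theorem 1.1

Here $\chi(v)=w^v$. Let $\lambda_0$ be the type of the complete structure, and apply Proposition 4.2 with $u=0$ and $\lambda_0\in\Lambda$.

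By Proposition 4.3(2) with $x=w$, the term of $\lambda_0$ has modulus $\asymp e^{\operatorname{Vol}(M)/h}$. By (A1), every angle structure of another type has volume less than $\operatorname{Vol}(M)$. By Proposition 4.3(1), the finitely many other terms are exponentially smaller. ∎

**Remark 4.4.** The proof does not use that $z$ solves the edge equations. The shapes $z$ enter the integrals only through the bounded vector $\xi$, which explains why the growth rate is independent of the character.

Admissibility cannot be dropped. If $\chi$ agrees with $w^v$ on the edge vectors but not on $\mathcal L$, then $\lambda_0$ is not a lift of $\chi$. The same proof then gives $\limsup\frac{2\pi}N\log H_N<\operatorname{Vol}(M)$.

## 5 Dehn fillings

### 5.1 Standard cusps

Let the tetrahedra $1$ and $2$ form a standard cusp of $\mathcal T$. Their faces opposite the cusp form a once-punctured torus with edges $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Label both tetrahedra so that these edges carry $z,z',z''$ respectively. The holonomies of the peripheral curves parallel to the three edges, oriented with sum zero, are
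$$\mu_1=z_1/z_2,\qquad\mu_2=z_1'/z_2',\qquad\mu_3=z_1''/z_2''.$$
Their vectors extend linearly to a map $c\mapsto v_c$ on the homology of the cusp torus.

Let $\iota$ be the involution that exchanges the indices $1$ and $2$. The vectors $v_c$ span its $(-1)$-eigenspace in $\mathbb C^{2n}$, and the edge vectors are fixed by $\iota$. The other six corners of the two tetrahedra form an embedded hexagon in another cusp torus. We represent the slopes on the other cusps by curves that avoid this hexagon. Their vectors are then fixed by $\iota$ too.

Recall the construction of $\mathcal T(\gamma)$ [GS]. One removes the two tetrahedra and layers new ones on the punctured torus by successive flips. One stops when $\gamma$ is the slope that one more flip would produce. One then folds the torus along the edge of that flip.

We choose the slope $\gamma$ on the standard cusp of $\mathcal T$. On the other cusps we choose the same slopes for $\mathcal T$ and for $\mathcal T(\gamma)$.

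### 5.2 The surgery formula

**Proposition 5.1.** *Let $z$ solve the edge equations of $\mathcal T(\gamma)$, with loxodromic holonomy on the core, and let $\chi_N$ be balanced weights. There are a solution $\tilde z$ on $\mathcal T$ and a slope $\delta$ dual to $\gamma$, with $\langle v_\delta,v_\gamma\rangle=2$ and $|\tilde z^{v_\delta}|\neq1$, such that*
$$H_N(\mathcal T(\gamma),z,\chi_N)=b_N\,\big|\ell\big((1-\widehat W(v_\delta))\psi\big)\big|,\qquad b_N\approx1.$$
*Here $\psi$ and $\ell$ belong to $(\mathcal T,\tilde z)$. The weight of $\ell$ is balanced, equals $\zeta^{-1}$ on $v_\gamma$, and agrees with $\chi_N$ at the other cusps.*

*Proof.* Let $\mathcal T^+$ be obtained by the same layerings, followed by attaching a standard cusp in place of the fold. We first prove the formula for $\mathcal T^+$. We use the notation of Section 5.1 for this cusp, with $\varepsilon_1$ the edge of the fold.

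*Step 1: the shapes.* Let $q_i$ be the product of the shapes along $\varepsilon_i$ before the fold. The edge equations of $\mathcal T(\gamma)$ give $q_1=1$ and $q_2q_3=1$. Choose $z_1$ with $2-z_1-z_1^{-1}=q_2$, and put $z_2=z_1^{-1}$. Then $z_1\ne1$, and the edge equations of $\mathcal T^+$ hold.

The slope $\gamma$ has holonomy $\mu_3\mu_2^{-1}=1$. Let $\delta$ be the slope with holonomy $\mu_2^{-1}=-z_1$. It is homotopic to the core, so $|z_1|\ne1$.

*Step 2: the two cusp tetrahedra.* Put
$$S=X_1X_2,\qquad S^{1/2}=S^{(N+1)/2},\qquad L=X_1S^{-1/2},\qquad R=Y_1Y_2^{-1}=\widehat W(v_\delta).$$
Then $S^N=1$, $L^2=\widehat\mu_1$, $L^N=z_1$, $R^N=-z_1$ and $RL=\zeta^{-1}LR$.

As $N$ is odd, the space of the two tetrahedra is a tensor product $E_\partial\otimes E_c$ of $N$-dimensional Hermitian spaces. The operators $S$ and $Y_1Y_2$ act irreducibly on $E_\partial$, and $L$ and $R$ act irreducibly on $E_c$.

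Let $\Psi=\psi_1\otimes\psi_2$. By (2.2) we have $(1-\zeta X_2)R\Psi=(1-X_1)\Psi$, that is,
$$(R-1)\Psi=S^{1/2}(RL^{-1}-L)\Psi.\tag{5.1}$$
The operator $RL^{-1}$ is unitary and its $N$-th power is $-1$. So there is a unit linear form $\ell_c$ on $E_c$ with $\ell_cR=-\ell_cL$. Since $\widehat W(v_\gamma)=\zeta^{-1}(RL^{-1})^2$, the form $\ell_c$ has weight $\zeta^{-1}$ on $v_\gamma$. Also $R\,\widehat W(v_\gamma)=\zeta^2\,\widehat W(v_\gamma)R$, that is, $\langle v_\delta,v_\gamma\rangle=2$.

Put $\phi=\ell_c((1-R)\Psi)\in E_\partial$. We have $\ell_c(RL^{-1}-L)=\ell_c(R-1)$, so (5.1) gives $S^{1/2}\phi=\phi$. Thus $\phi$ lies in the line where $S=1$.

Let us compute its norm. Let $\Psi_1\in E_c$ be the component of $\Psi$ along that line, and put $\Omega=(L-1)\Psi_1$. By (5.1), $RL^{-1}\Omega=-\Omega$. Hence $\ell_c$ is, up to a phase, the scalar product with $\Omega/\|\Omega\|$. Moreover, the coordinates of $\Omega$ in an orthonormal eigenbasis of $L$ all have the same modulus. Therefore
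$$\|\phi\|=|\ell_c((1+L)\Psi_1)|=\|\Omega\|\cdot\Big|\frac1N\operatorname{Tr}\frac{L+1}{L-1}\Big|=\|\Omega\|\cdot\Big|\frac{z_1+1}{z_1-1}\Big|.$$
By Lemma 2.1 and the oddness of $D(e^{i\theta})$, we have $\|\Psi_1\|\approx1$. The eigenvalues of $L-1$ have moduli between $C/N$ and $C'$, for some constants $C,C'>0$. Since $|z_1|\neq1$, we get $\|\phi\|\approx1$.

*Step 3: gluing.* In $E(\mathcal T(\gamma))$, impose the eigenvalues of the chosen slopes and of all edges other than $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Let $E'$ be the resulting subspace, and let $\psi'$ be the projection of $\psi(\mathcal T(\gamma))$ to $E'$.

The product of all edge operators of a triangulation with $n$ tetrahedra is $\zeta^{-n}$, so one edge condition is always redundant. Hence $H_N(\mathcal T(\gamma),z,\chi_N)$ is the norm of the component of $\psi'$ in the line where $\widehat q_1=\zeta^{-1}$. The operator $\widehat q_2$ permutes the eigenspaces of $\widehat q_1$ cyclically, so $\dim E'=N$.

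For $\mathcal T^+$, the operator of the edge entering the cusp is the scalar $\zeta^{-1}$. So the form $\ell$ is the product of $\ell_c$ and the unit form on $E'\otimes E_\partial$ determined by the edges $\varepsilon_1$ and $\varepsilon_2$. The latter pairs the line $\widehat q_1=\zeta^{-1-k}$ with the line $S=\zeta^k$, with a coefficient of modulus $N^{-1/2}$. It follows that, on $\mathcal T^+$,
$$|\ell((1-R)\psi)|=N^{-1/2}\,\|\phi\|\,H_N(\mathcal T(\gamma),z,\chi_N).$$

*Step 4: removing the layers.* The last layered tetrahedron and the two cusp tetrahedra surround an edge of valence 3. The 3–2 move along this edge removes the layer and leaves a standard cusp.

Relabel so that this edge is $\varepsilon_1$. By (2.3), the new ratios of shapes are $\mu_3\mu_2^{-1}$, $\mu_3^{-1}$ and $\mu_2$. These are the holonomies of the new edge slopes. So the isometry of Lemma 2.4 intertwines all the operators $\widehat W(v_c)$. Applying that lemma once for each layer gives the formula on $\mathcal T$. ∎

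### 5.3 Proof of Theorem 1.3

We use Thurston's Dehn filling theorem [NZ]. For all but finitely many $\gamma$, there is a positively oriented solution $w_+$ on $\mathcal T$ which has logarithmic holonomy $2\pi i$ along $\gamma$ and is complete at the other cusps. Its completion is $M(\gamma)$, in which the core is a closed geodesic. Hence $|w_+^{v_\delta}|\ne1$. Its volume is $V=\operatorname{Vol}(M(\gamma))$, which tends to $\operatorname{Vol}(M)$ as $\gamma\to\infty$. So we may assume that $V>V_*$.

Put $w_-=\iota w_+$, and let $\lambda_\pm$ be the types of $w_\pm$. Thus $\lambda_\pm(v_\gamma)=\pm2\pi$.

We must estimate the right side of Proposition 5.1. The homological hypothesis gives $\mathcal L=\mathcal L_0$ on $\mathcal T$. Hence the weights of $\ell$ are admissible for $\mathcal T$, and $\lambda_\pm$ are lifts of $\chi(v)=w^v$. In Section 4 we take $s<V$, and we choose $\varrho$ invariant under $\iota$.

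*Step 1: an odd integrand.* Let $\xi$ be as in Proposition 4.2. We have $\zeta^{\langle\xi,v_\gamma\rangle}=\zeta^{-1}$, and $\xi$ is bounded. So $\langle\xi,v_\gamma\rangle=-1$ for large $N$, and we can write
$$\xi=\xi_0-\tfrac12v_\delta+\kappa v_\gamma,\qquad\iota\xi_0=\xi_0,$$
with $\xi_0$ and $\kappa\in\mathbb C$ bounded. Pairing with $v_\delta$ and using $\operatorname{Im}\xi=\operatorname{Im}\nu$, we find
$$\operatorname{Im}\kappa=\frac1{4\pi}\log|\tilde z^{v_\delta}|.\tag{5.2}$$
This number is nonzero and independent of $N$. The function
$$\Theta=W(\xi_0-\tfrac12v_\delta)\Phi-W(\xi_0+\tfrac12v_\delta)\Phi$$
is odd under $\iota$. The function $W(\xi)(1-W(v_\delta))\Phi$ equals $W(\kappa v_\gamma)\Theta$ times a constant of modulus $\asymp1$.

Write $v_\gamma=(a,b)$. The derivative of $W(\kappa v_\gamma)$ with respect to $\kappa$ is $(ia\cdot t-h\partial_b)W(\kappa v_\gamma)$. Integration by parts and (3.3) give
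$$\frac d{d\kappa}I_\lambda(W(\kappa v_\gamma)\Theta)=i\lambda(v_\gamma)\,I_\lambda(W(\kappa v_\gamma)\Theta)+h\,\mathcal G_\lambda\big((\partial_b\varrho)\,W(\kappa v_\gamma)\Theta\big).$$
The last term is $O(e^{s_2/h})$, because $\sigma\le s_2$ on the support of $\partial_b\varrho$ in $F_\lambda$. Integrating in $\kappa$ and applying Proposition 4.2, we obtain
$$\ell\big((1-\widehat W(v_\delta))\psi\big)=\sum_{\lambda\in\Lambda}c''_\lambda\,e^{i\kappa\lambda(v_\gamma)}I_\lambda(\Theta)+O(e^{s/h}).\tag{5.3}$$
The $c''_\lambda$ have a common modulus $\asymp N^{r/2}$, and we may assume that $\lambda_\pm\in\Lambda$.

*Step 2: the terms with $\lambda(v_\gamma)=0$.* These include the term of the complete structure of $M$. Such a lift is $\iota$-invariant, because the other generators of $\mathcal L$ are fixed by $\iota$. So $F_\lambda$ and $\varphi_\lambda$ are invariant. As $\Theta$ is odd, $I_\lambda(\Theta)=0$.

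*Step 3: the other terms with $\lambda\ne\lambda_\pm$.* Here $\lambda(v_\gamma)=2\pi j$ for an integer $j\neq0$. We show that every angle structure $\alpha$ of type $\lambda$ has volume less than $V$. The involution $\iota$ preserves angle structures and their volumes, so we may assume that $j>0$.

For $j=1$ the claim is (A2). For $j\ge2$, the segment from the complete structure to $\alpha$ has an interior point with angular holonomy $2\pi$ along $\gamma$. The volume there is at most $V$ by (A2), and it exceeds the volume of $\alpha$ by (A1).

By Proposition 4.3(1), these terms are exponentially smaller than $e^{V/h}$.

*Step 4: the terms $\lambda_\pm$.* By Proposition 4.3(2),
$$I_{\lambda_+}(\Theta)=\tau_N\,w_+^{\xi_0-v_\delta/2}\big(1-w_+^{v_\delta}+O(h)\big).$$
Its modulus is $\asymp N^{-r/2}e^{V/h}$. By symmetry, $I_{\lambda_-}(\Theta)$ has the same modulus.

By (5.2), the moduli of the two corresponding terms of (5.3) have the constant ratio
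$$|e^{4\pi i\kappa}|=|\tilde z^{v_\delta}|^{-1}\ne1.$$
So their sum has modulus $\asymp e^{V/h}$. With Proposition 5.1 this gives $H_N(\mathcal T(\gamma),z,\chi_N)\approx e^{V/h}$. ∎
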